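\documentclass[10pt]{article}
\usepackage{latexsym,amssymb,amsmath,a4wide}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\prn}{{\rm pr}^{(n)}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thr}{\hspace*{-1.3mm}}[section]
\newcommand{\bd}{\begin{thr} {\bf Definition. }}
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bc}{\begin{thr} {\bf Corollary. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bexs}{\begin{thr} {\bf Examples. }\rm}
\newcommand{\brem}{\begin{thr} {\bf Remark. }\rm}
\newcommand{\et}{\end{thr}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Infinitesimal Criteria for Generalized Group Actions: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
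We give a short proof of Konjik and Kunzinger's infinitesimal criterion for
symmetry groups of equations in Colombeau algebras on manifolds. It needs no
growth or completeness assumptions and only a pointwise rank condition. We also
give a direct proof of their theorem on rotationally invariant generalized
functions.
\end{abstract}

\section{Introduction}

Symmetries of differential equations can be computed because invariance can be
tested infinitesimally: if $F$ has maximal rank on its zero set, the flow of a
vector field $\xi$ preserves that set precisely when $\xi(F)$ vanishes on it
(cf.\ \cite{Olv}, ch.\ 2). For equations and group actions with singular terms,
a criterion of this kind was obtained by Kunzinger and Oberguggenberger
\cite{symm} in the algebra of tempered Colombeau functions. Building on
manifold-valued generalized functions and generalized flows
(\cite{gfvm2,flows}), Konjik and Kunzinger extended it to manifolds. This is
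the main theorem of their paper (\cite{KK}, Th.\ 5.2), and their criterion for
differential equations (Th.\ 6.6) is deduced from it.

The proof in \cite{KK}, the only one known to us, transfers the action to a
generalized chart in which $F$ is a projection, adapts the representative of the
generator, and then splits into two cases. One assumes linear growth and uses
existence and uniqueness for generalized ODEs. The other assumes that the chart
maps onto a box and that the derivative of the generator grows at most
logarithmically, and uses Gronwall's inequality.

Here these steps are replaced by one application of the fundamental theorem of
calculus. A generalized group action is moderate by definition, and this already
provides all the stability that is needed. We project the generator onto a level
set of $F$ and compare an integral curve of the projection with the given orbit.
The comparison is the classical device behind the Alekseev--Gr\"obner variation
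of constants formula (cf.\ \cite{HNW}, Sec.\ I.14). The assumptions of both cases
turn out to be superfluous.

Sections \ref{not} and \ref{gga} contain the definitions and two elementary
lemmas. The criterion is proved in section \ref{inf} and applied to differential
equations in section \ref{de}. Section \ref{rot} is independent of these. There
we adapt a measure argument of Vernaeve \cite{V} to shorten the proof of
\cite{KK}, Th.\ 7.6, which answered a question of Oberguggenberger \cite{MoRot}
on rotational invariance.

\section{Notations}\label{not}

We follow \cite{book,KK}. Let $M$ be a smooth paracompact Hausdorff manifold of
dimension $m$. Norms, gradients and distances refer to a fixed Riemannian metric
$h$. Nets are indexed by $\eps\in(0,1]$, and all assertions about them are meant
for small $\eps$. A net of numbers is moderate if it is $O(\eps^{-N})$ for some
$N$, and negligible if it is $O(\eps^k)$ for every $k$. A net of smooth
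functions is moderate resp.\ negligible if each of its derivatives is so,
uniformly on each compact set. The quotients of moderate by negligible nets are
the ring $\widetilde\R$ and the Colombeau algebra $\gs(M)$. For a moderate net
of functions, negligibility need only be checked in order zero (\cite{book},
Th.\ 1.2.3). The space $\gs^1_0(M)$ of generalized vector fields is defined in
the same way.

The set $\widetilde M_c$ consists of the nets which stay in a compact subset of
$M$, two nets being identified if their distance is negligible. A net of maps is
c-bounded if it sends each compact set into a compact set independent of $\eps$.
By $\gs[M,M']$ we denote the space of classes of moderate c-bounded nets of
smooth maps $M\to M'$ (\cite{gfvm2}). Generalized points and c-bounded maps are
inserted into generalized functions on representatives. The result is moderate
by the chain rule, and it is independent of the representatives because a
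moderate net has moderate Lipschitz constants on compact sets.

\section{Generalized Group Actions}\label{gga}

The following notions are taken from \cite{flows,KK}.

\bd\label{action}
A generalized group action is an element $\Phi\in\gs[\R\times M,M]$ for which
$\Phi(0,\cdot)={\rm id}$ and $\Phi(\eta+\sigma,x)=\Phi(\eta,\Phi(\sigma,x))$ hold
as identities of generalized maps. It has $\xi\in\gs^1_0(M)$ as an infinitesimal
generator if $\partial_\eta\Phi=\xi\circ\Phi$. For $F\in\gs(M)^l$ put
$$
S_F=\{\tilde x\in\widetilde M_c : F(\tilde x)=0\}.
$$
$\Phi$ is a symmetry group of $F=0$ if $\Phi(\tilde\eta,\tilde x)\in S_F$
whenever $\tilde\eta\in\widetilde\R_c$ and $\tilde x\in S_F$.
\et

The equation $\partial_\eta\Phi=\xi\circ\Phi$ is one of $TM$-valued generalized
functions. All we use of it is that the norm of
$r_\eps:=\partial_\eta\Phi_\eps-\xi_\eps\circ\Phi_\eps$ is negligible, uniformly
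on compact sets.

\brem
For $l>1$, symmetry refers to the common solution set, as it does throughout the
proof of \cite{KK}, Th.\ 5.2. The wording of \cite{KK}, Def.\ 3.4 would ask for
each equation $F_\nu=0$ to be preserved separately. With that reading the
criterion fails even classically, e.g., for $F(x,y)=(x,y)$ and the rotations of
the plane.
\et

\blem\label{transport}
Let $\Phi$ be a generalized group action with generator $\xi$, let $f\in\gs(M)$
and set $u=f\circ\Phi$. Then $u(0,\cdot)=f$ and $\partial_\eta u=\xi(u)$ in
$\gs(\R\times M)$, where $\xi$ acts on the second variable.
\et
\pr The first claim is clear. By the group law,
$u(\eta+\sigma,x)=u(\eta,\Phi(\sigma,x))$ in $\gs(\R^2\times M)$. Differentiating
in $\sigma$ gives $(\partial_\eta u)(\eta+\sigma,x)=\xi(u)(\eta,\Phi(\sigma,x))$,
since the additional term $d_xu_\eps(r_\eps)$ in the chain rule is negligible.
Now set $\sigma=0$.\ep

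\bd
Let $F\in\gs(M)^l$ and let $G=(h(\nabla F_\mu,\nabla F_\nu))_{\mu,\nu=1}^l$ be the
Gram matrix of its gradients. $F$ is regular at
$\tilde x=[(x_\eps)_\eps]\in\widetilde M_c$ if
$\det G_\eps(x_\eps)\ge\eps^N$ for some $N$.
\et

This depends only on the generalized number $\det G(\tilde x)$. The rank
condition of \cite{KK} is formulated with charts instead: $F$ is of {\em maximal
rank} on an open set $U$ if there are diffeomorphisms
$\psi_\eps:U\to V\subseteq\R^m$ defining $\psi\in\gs[U,V]$ and
$\psi^{-1}\in\gs[V,U]$ such that $F\circ\psi^{-1}(y)=(y_1,\dots,y_l)$ in
$\gs(V)^l$.

\blem\label{rank}
If $F$ is of maximal rank on $U$, it is regular at every
$\tilde x\in\widetilde U_c$.
\et
\pr The points $\psi_\eps(x_\eps)$ stay in a compact subset of $V$. Hence the
vectors $v_{\nu\eps}=(\partial_\nu\psi_\eps^{-1})(\psi_\eps(x_\eps))\in T_{x_\eps}M$
have moderate norms, and $h(\nabla F_{\mu\eps},v_{\nu\eps})-\delta_{\mu\nu}$ is
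negligible for $\mu,\nu\le l$. So for some $N$ and all unit vectors $a\in\R^l$,
$$
\tfrac12\le h\Big(\sum a_\mu\nabla F_{\mu\eps},\sum a_\nu v_{\nu\eps}\Big)
\le\eps^{-N}\big(a^tG_\eps(x_\eps)a\big)^{1/2}.
$$
Thus all eigenvalues of $G_\eps(x_\eps)$ are at least $\eps^{2N}/4$.\ep

\section{Infinitesimal criteria}\label{inf}

\bt\label{main}
Let $\Phi$ be a generalized group action on $M$ with generator $\xi$, and let
$F\in\gs(M)^l$ be regular at every point of $S_F$. Then $\Phi$ is a symmetry
group of $F=0$ if and only if
\begin{equation}\label{crit}
\xi(F_\nu)(\tilde x)=0\qquad(1\le\nu\le l,\ \tilde x\in S_F).
\end{equation}
\et
\pr If $\Phi$ is a symmetry group and $\tilde x\in S_F$, then
$\eta\mapsto F(\Phi(\eta,\tilde x))$ is zero in $\gs(\R)^l$ (evaluate it where
the norm of a representative is largest on $[-T,T]$). By Lemma \ref{transport},
its derivative at $0$ is $\xi(F)(\tilde x)$.

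Conversely, assume (\ref{crit}). Fix $\tilde x=[(x_\eps)_\eps]\in S_F$, $T>0$ and
arbitrary representatives of $F$, $\xi$, $\Phi$. By c-boundedness there is a
compactly supported $\chi\in{\mathcal C}^\infty(M)$ which equals $1$ at all the
points $x_\eps$ and $\Phi_\eps(\eta,x_\eps)$, $|\eta|\le T$. Let $W$ be a
relatively compact open neighborhood of $\supp\chi$, and consider the compact
level sets
$$
L_\eps=\{y\in\overline W : F_\eps(y)=F_\eps(x_\eps)\}.
$$
Every net $y_\eps\in L_\eps$ defines a point of $S_F$. Choose $y_\eps$ first to
minimize $\det G_\eps$ and then to maximize $|\xi_\eps(F_\eps)|$. The hypotheses
show that, uniformly on $L_\eps$, $\det G_\eps\ge\eps^N$ for some $N$ and
$\xi_\eps(F_\eps)$ is negligible. Hence $L_\eps\cap W$ is an embedded
submanifold, and by Cramer's rule the normal component of $\xi_\eps$ along it,
$$
n_\eps=\sum_{\mu,\nu}(G_\eps^{-1})_{\mu\nu}\,\xi_\eps(F_{\nu\eps})\,\nabla F_{\mu\eps},
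$$
has uniformly negligible norm. Let $z_\eps$ be the maximal integral curve in
$L_\eps\cap W$ of the tangential component $\xi_\eps-n_\eps$ with
$z_\eps(0)=x_\eps$, and let $J_\eps$ be the intersection of its domain with
$[-T,T]$.

For $f\in\gs(M)$, $u_\eps=f_\eps\circ\Phi_\eps$ and $\eta\in J_\eps$, integrating
the derivative of $\sigma\mapsto u_\eps(\eta-\sigma,z_\eps(\sigma))$ gives
$$
u_\eps(0,z_\eps(\eta))-u_\eps(\eta,x_\eps)
=\int_0^\eta\big(\xi_\eps(u_\eps)-\partial_\eta u_\eps-n_\eps(u_\eps)\big)
(\eta-\sigma,z_\eps(\sigma))\,d\sigma .
$$
All arguments lie in the fixed compact set $[-T,T]\times\overline W$. There
$du_\eps$ is moderate, while $\xi_\eps(u_\eps)-\partial_\eta u_\eps$ and
$u_\eps(0,\cdot)-f_\eps$ are negligible by Lemma \ref{transport}. Therefore
\begin{equation}\label{close}
\sup_{\eta\in J_\eps}\big|f_\eps(z_\eps(\eta))-f_\eps(\Phi_\eps(\eta,x_\eps))\big|
\quad\mbox{is negligible.}
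\end{equation}
For $f=\chi$ this shows that $z_\eps(J_\eps)$ lies in $L_\eps\cap\supp\chi$, a
compact subset of $L_\eps\cap W$. A maximal integral curve cannot remain in a
compact set up to a finite end of its domain, so $J_\eps=[-T,T]$. Now take
$f=F_\nu$ in (\ref{close}). Since $F_\eps(z_\eps(\eta))=F_\eps(x_\eps)$ is
negligible, so is $\sup_{|\eta|\le T}|F_\eps(\Phi_\eps(\eta,x_\eps))|$. As $T$
was arbitrary, $\Phi$ is a symmetry group.\ep

Lemma \ref{rank} now gives:

\bc\label{cor}
Let $\Phi$ be a generalized group action with generator $\xi$, and let $F$ be of
maximal rank on an open set $U$ with $S_F\subseteq\widetilde U_c$. Then $\Phi$ is
a symmetry group of $F=0$ if and only if (\ref{crit}) holds.
\et

\brem
Corollary \ref{cor} contains \cite{KK}, Th.\ 5.2, which reaches the same
conclusion under three further assumptions:
\begin{itemize}
\item[(i)] $\Phi$ is strictly $\gs$-complete, i.e., it is the only action
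generated by $\xi$, and $\Phi_\eps$ is the flow of $\xi_\eps$ for suitable
representatives.
\item[(ii)] $\widetilde U_c$ contains not just $S_F$ but
$\Phi((-\eta_0,\eta_0)^\sim_c\times S_F)$ for some $\eta_0>0$.
\item[(iii)] With $\bar\xi=(\psi^{-1})^*\xi$, either $V=\R^m$ and
$|\bar\xi_\eps(y)|\le C(1+|y|)$, or $V$ is a box and
$D\bar\xi_\eps=O(|\log\eps|)$ on compact sets.
\end{itemize}
\et

\bexs
(i) Regularity is strictly weaker than the existence of a chart. The function
$F=x^2+y^2-1$ has $G=4$ on $S_F$, so Theorem \ref{main} applies to it. A set $U$
as in \ref{cor} would contain a closed annulus around the unit circle, on which
$\psi_{1\eps}\to F$ uniformly. The zeros of $\psi_{1\eps}$ in the annulus would
form a nonempty compact subset of its interior. Their image under $\psi_\eps$
would be both compact and open in $\{0\}\times\R$, which is impossible.

(ii) The moderateness of $\Phi$ is essential. The function $F(x)=x$ and the
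fields $\xi_\eps=\tanh(x/\eps)\partial_x$ satisfy (\ref{crit}). The flows, given
by $\sinh(\Phi_\eps/\eps)=e^{\eta/\eps}\sinh(x/\eps)$, are c-bounded but not
moderate. The net $x_\eps=\eps\,{\rm arsinh}(e^{-1/\eps})$ is negligible, yet
$\Phi_\eps(2,x_\eps)\to1$.
\et

\section{Differential Equations}\label{de}

The passage to differential equations is the usual one
(cf.\ \cite{Olv,symm,KK}); we include it for completeness. Let
$Z=(\R^p\times\R^q)^{(n)}$ be the jet space, write $ju(x)=(x,\prn u(x))$, and let
$\Delta\in\gs(Z)^l$. An element $u\in\gs[\R^p,\R^q]$ solves the system
$\Delta(x,\prn u)=0$ if $ju$ is c-bounded, so that it can be inserted into
$\Delta$, and $\Delta\circ ju=0$. By evaluating at maximum points on compact
sets, this is equivalent to $ju(\tilde x)\in S_\Delta$ for all
$\tilde x\in\widetilde\R^p_c$.

A projectable action $\Phi(\eta,(x,u))=(\Xi_\eta(x),\Psi_\eta(x,u))$ transforms
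functions by $\Phi_\eta u=\Psi_\eta(\Xi_{-\eta},u\circ\Xi_{-\eta})$. Its
prolongation is $\prn\Phi(\eta,z)=j(\Phi_\eta w)(\Xi_\eta(x))$, where $x$ is the
base point of $z$ and $w$ is the polynomial of degree at most $n$ with $jw(x)=z$.
By Lemma \ref{rank}, the next result contains \cite{KK}, Th.\ 6.6.

\bt
Let $\Phi$ be projectable and suppose that $\prn\Phi$ is a generalized group
action on $Z$ with generator $\prn\xi$. If $\Delta$ is regular and
$\prn\xi(\Delta)$ vanishes at every point of $S_\Delta$, then
$\Phi_{\tilde\eta}$ maps solutions to solutions for each
$\tilde\eta\in\widetilde\R_c$.
\et
\pr By the chain rule, $j(\Phi_\eta u)(y)=P(\eta,y,ju(\Xi_{-\eta}(y)))$ for a
generalized function $P$ on $\R\times\R^p\times Z$ which does not depend on $u$.
Its components are polynomials in the coordinates and in the derivatives of $\Xi$
and $\Psi$. Taking $u=w$ gives $\prn\Phi(\eta,z)=P(\eta,\Xi_\eta(x),z)$. Thus for
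a solution $u$ and $\tilde y\in\widetilde\R^p_c$,
$$
j(\Phi_{\tilde\eta}u)(\tilde y)
=\prn\Phi\big(\tilde\eta,ju(\Xi_{-\tilde\eta}(\tilde y))\big),
$$
and this point belongs to $S_\Delta$ by Theorem \ref{main}.\ep

\section{Group invariant generalized functions}\label{rot}

The equivalence of (i)--(iii) below is due to Oberguggenberger
(\cite{ObCont,MoRot}), who asked whether (i') could be added. This was proved in
\cite{KK}, Th.\ 7.6 (see also \cite{KK2}) by reduction to the plane and then to
the theorem of Pilipovi\'c, Scarpalezos and Valmorin \cite{PSV} on translation
invariance. Vernaeve \cite{V} gave another reduction to that theorem, by
factoring rotations into planar ones. He also reproved the translation theorem by
a Steinhaus-type argument, in which two sets of large measure must meet. We apply
this idea to the rotation group itself, which makes the reductions and the
translation theorem unnecessary.

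\bt
For $u\in\gs(\R^n)$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $u\circ A=u$ for every $A\in\SO(n,\widetilde\R)$.
\item[(i')] $u\circ A=u$ for every $A\in\SO(n,\R)$.
\item[(ii)] Every infinitesimal generator of $\SO(n,\R)$ annihilates $u$.
\item[(iii)] Some representative of $u$ consists of rotationally invariant
functions.
\end{itemize}
\et
\pr (i')$\Rightarrow$(iii) Let $\mu$ be the Haar probability measure of
$\SO(n,\R)$. Fix $R,k>0$ and set
$$
d_\eps(A)=\max_{|x|\le R}|u_\eps(Ax)-u_\eps(x)|,\qquad
E_\eps=\{A\in\SO(n,\R) : d_\eps(A)\le\eps^k\}.
$$
The sets $E_\eps$ are closed, and each fixed $A$ lies in $E_\eps$ for small
$\eps$. By dominated convergence along arbitrary null sequences,
$\mu(E_\eps)\to1$. Once $\mu(E_\eps)>1/2$, there is for {\em every} $A$ some
$B\in E_\eps\cap A^{-1}E_\eps$, and substituting $x=By$ gives
$$
d_\eps(A)\le d_\eps(AB)+d_\eps(B)\le2\eps^k .
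$$
Hence the moderate net of invariant functions $x\mapsto\int u_\eps(Ax)\,d\mu(A)$
represents $u$.

(iii)$\Rightarrow$(i) If $(A_\eps)_\eps$ represents $A$, then $A_\eps^tA_\eps-I$
and $\det A_\eps-1$ are negligible. So $A$ is also represented by the rotations
$A_\eps(A_\eps^tA_\eps)^{-1/2}$, which fix an invariant representative of $u$.

(ii)$\Rightarrow$(i') Write $A=e^X$ with $X$ skew-symmetric, and let $\xi$ be the
vector field $x\mapsto Xx$. Then
$u_\eps(Ax)-u_\eps(x)=\int_0^1\xi(u_\eps)(e^{tX}x)\,dt$ is negligible.

The implications (i)$\Rightarrow$(i') and (iii)$\Rightarrow$(ii) are
immediate.\ep

\end{document}
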